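\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Step}{\textup{\texttt{Step}}}
\newcommand{\FindChain}{\textup{\texttt{Find-Chain}}}
\newcommand{\fail}{\textup{\textsf{fail}}}

\title{Detecting Monotone Patterns with a Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Eliezer, Letzter and Waingarten proved that if an array $f\colon[n]\to\R$ is $\eps$-far from having no increasing subsequence of length $k$, then such a subsequence can be found with $O_{k,\eps}(\log n)$ adaptive queries. We give a short, self-contained proof of their theorem. The algorithm is a random walk: from the current index $c$, sample each $z<c$ with probability $1/(c-z)$, and move to the sample with the largest value below $f(c)$. The analysis rests on two elementary lemmas and needs no structural dichotomy. The query complexity and running time are $(k/\eps)^{O(k)}\cdot\log n$, which also improves the dependence on $k$.
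\end{abstract}

\section{Introduction}

A \emph{$(12\dots k)$-pattern} of an array $f\colon[n]\to\R$ consists of indices $i_1<\dots<i_k$ with $f(i_1)<\dots<f(i_k)$. The array is \emph{$(12\dots k)$-free} if it has no such pattern, and \emph{$\eps$-far} from $(12\dots k)$-free if at least $\eps n$ of its entries have to be changed to make it so. Newman, Rabinovich, Rajendraprasad and Sohler~\cite{NRRS17} introduced the following problem, whose case $k=2$ is monotonicity testing.
\begin{quote}\itshape
How many entries of an array that is $\eps$-far from $(12\dots k)$-free must a randomized algorithm read in order to find a $(12\dots k)$-pattern?
\end{quote}
Ben-Eliezer, Letzter and Waingarten~\cite{BLW19} showed that $O(\log n)$ entries suffice for fixed $k$ and $\eps$. The purpose of this paper is to give a simple proof of their theorem, in the following form. (The case $k=1$ is trivial.)

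\begin{theorem}\label{thm:main}
For every $k\ge2$ and $\eps\in(0,1)$ there is a randomized algorithm that finds a $(12\dots k)$-pattern, with probability at least $9/10$, in any $f\colon[n]\to\R$ that is $\eps$-far from $(12\dots k)$-free. Its worst-case query complexity and running time are
\[
O\!\left(\frac{k}{\eps}\left(\frac{256k}{\eps^2}\right)^{k-1}\log n\right)=(k/\eps)^{O(k)}\cdot\log n .
\]
\end{theorem}

For comparison, the bound in~\cite{BLW19} is $\big((k\log(1/\eps))^k/\eps\big)^{O(k)}\cdot\log n$. The algorithm only ever outputs true patterns, so it gives a one-sided tester for $(12\dots k)$-freeness, that is, for the longest increasing subsequence having length less than $k$. For fixed $k$ and small fixed $\eps$ the dependence on $n$ is optimal, by Fischer's lower bound for $k=2$~\cite{F04} and a reduction in~\cite{NRRS17}.

\subsection{Related Work}

The case $k=2$ goes back to Erg\"un et al.~\cite{EKKRV00}. For general $k$, a non-adaptive algorithm with $(\log n)^{O(k^2)}$ queries was given in~\cite{NRRS17}. Ben-Eliezer, Canonne, Letzter and Waingarten~\cite{BCLW19} then showed that the non-adaptive complexity of finding a pattern is $\Theta((\log n)^{\lfloor\log_2k\rfloor})$, so Theorem~\ref{thm:main} requires adaptivity when $k\ge4$. For non-monotone patterns, see~\cite{NRRS17,BC18,NV24}. Recently, Chandramouleeswaran, Mishra and Varma~\cite{CMV26} used the adaptive algorithm as a black box to test arrays with $r$ distinct values in $O_{k,\eps}(\log r)$ queries.

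The only earlier proof of the $O(\log n)$ bound that we know is that of~\cite{BLW19}. It starts from a structural theorem of~\cite{BCLW19}, by which a far array has either many ``growing suffixes'' or many ``splittable intervals'', and strengthens the second alternative. It then combines a subroutine from~\cite{BCLW19} for the first alternative with two recursive subroutines for the second. None of these results or subroutines is used here.

\subsection{Main Ideas and Techniques}

View an index $x$ as the point $(x,f(x))$, and suppose that $f$ is a permutation of $[n]$. Testers for this problem typically sample around a point at each of the $\log n$ distance scales. Continuing from all of the samples costs a factor of $\log n$ each time, and the idea of~\cite{BLW19} is to choose one sample adaptively. They choose the \emph{farthest} sample that forms an increasing pair with the current point. It may lie far beyond the relevant scale, and they need a separate argument for this ``overshooting''.

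\paragraph{Moving to the nearest value.}
We instead choose the sample that is \emph{nearest in value}: from $x$ we move to the highest sample below and to the left of $x$, and repeat. Suppose that we hope to reach a point $y$ below and to the left of $x$. Only points with values between $f(y)$ and $f(x)$ can be preferred to $y$. Those to the right of $y$ are harmless, since $y$ can still be reached from them. Those to the left of $y$ overshoot, but there are fewer than $f(x)-f(y)$ of them. A telescoping product then shows that the walk visits $y$ with probability at least
\[
\frac{1}{(x-y)+(f(x)-f(y))}.
\]
Call this number the \emph{weight} of the pair. The whole cost of overshooting is the second term in the denominator.

\paragraph{Sets of small weight.}
This cost is affordable because there are only $n$ values, just as there are only $n$ positions. We show that a set whose increasing pairs have small total weight is nearly decreasing. The proof takes the longest increasing pair, deletes the points comparable with its endpoints, and repeats on what is left.

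\paragraph{Levels.}
Finally, we sort the points into $k$ levels according to how long a walk from them tends to last. A walk that starts in one of the first $k-1$ levels rarely returns to that level. So each of these levels has small weight and is nearly decreasing. A far array cannot be nearly covered by $k-1$ decreasing sequences, and hence the last level is large.

\medskip
Several ingredients have precedents. Charging the distance from monotonicity to points with many nearby violations is a standard argument~\cite{EKKRV00,ACCL07,GJKK07}, and inverse-distance weights on pairs appear in Charikar and Krauthgamer's embedding of the Ulam metric~\cite{CK06}. Those arguments measure distance by position, whereas we also count distance in value. The levels are a probabilistic version of Mirsky's partition of a poset into antichains~\cite{M71}; Fekete and Kun~\cite{FK23} use a similar robust rank function for dense posets.

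\subsection{Notation}\label{sec:notation}

Write $y\prec x$ if $y<x$ and $f(y)<f(x)$, and call two indices \emph{comparable} if they are related in this way in some order. A $(12\dots k)$-pattern is then a \emph{$k$-chain} of $\prec$. An \emph{antichain} is a set with no comparable pair. Comparing two values, arithmetic on indices, and drawing a uniform index from an interval each take unit time.

We use two standard reductions. First, if $f$ is $\eps$-far from $(12\dots k)$-free, then
\begin{equation}\label{eq:far}
\text{every $A\subseteq[n]$ that contains no $k$-chain satisfies } n-|A|\ge\eps n.
\end{equation}
To see this for $A\ne\emptyset$, let $\phi(z)$ be the element of $A$ nearest to $z$, taking the left one in a tie. Then $f\circ\phi$ agrees with $f$ on $A$. It is also $(12\dots k)$-free, since the non-decreasing map $\phi$ would send a pattern of $f\circ\phi$ to a $k$-chain in $A$.

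Second, replace each value by its rank in $[n]$, where among equal values an index further to the left gets a higher rank. This changes neither $\prec$ nor the behaviour of our algorithm, which breaks ties by the same rule. So \emph{in the analysis we assume that $f$ is a permutation of $[n]$}; the algorithm itself never computes ranks. We define the \emph{distance} between two indices as
\[
d(x,y)=|x-y|+|f(x)-f(y)|.
\]

\section{Sets of small weight are nearly antichains}

The \emph{weight} of a set $S\subseteq[n]$ is
\[
w(S)=\sum_{x,y\in S\colon\, y\prec x}\frac1{d(x,y)}.
\]

\begin{lemma}\label{lem:antichain}
For every $S\subseteq[n]$ and $\delta>0$, one can turn $S$ into an antichain by deleting at most $4\delta n+2w(S)/\delta$ indices.
\end{lemma}

\begin{proof}
For $x\in S$, let $w_x$ be the sum of $1/d(x,z)$ over all $z\in S$ comparable with $x$. Since $\sum_{x\in S}w_x=2w(S)$, at most $2w(S)/\delta$ indices have $w_x>\delta$. Delete them, and call the remaining set $S'$. Then, for every $r>0$,
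\begin{equation}\label{eq:sparse}
\text{each $x\in S'$ is comparable with at most $\delta r$ indices of $S'$ within distance $r$ of $x$.}
\end{equation}

Let $\spn(T)=(\max T-\min T)+(\max f(T)-\min f(T))$, with $\spn(\emptyset)=0$. We show by induction on $|T|$ that every $T\subseteq S'$ can be made an antichain by at most $2\delta\cdot\spn(T)$ deletions. This suffices, as $\spn(S')\le2n$.

If $T$ is not already an antichain, choose $y\prec x$ in $T$ with $r=d(x,y)$ as large as possible. Delete from $T$ all indices comparable with $x$ or with $y$, which includes $x$ and $y$ themselves. By~\eqref{eq:sparse} and the maximality of $r$, there are at most $2\delta r$ of them.

A surviving index lies to the upper left or to the lower right of $x$, and likewise for $y$. It cannot be to the left of $y$ and to the right of $x$, nor can it be above $x$ and below $y$. So the survivors split into a set $T_1$ to the upper left of both points and a set $T_2$ to the lower right of both. Thus $T_1$, $\{x,y\}$, $T_2$ appear in this order both from left to right and from top to bottom. It follows that no index of $T_1$ is comparable with an index of $T_2$, and that
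\[
\spn(T_1)+r+\spn(T_2)\le\spn(T).
\]
Applying the induction hypothesis to $T_1$ and $T_2$ leaves an antichain, after at most $2\delta\,(\spn(T_1)+r+\spn(T_2))\le2\delta\cdot\spn(T)$ deletions in all.
\end{proof}

\section{The Algorithm}

The algorithm has one subroutine, $\Step$, given in Figure~\ref{fig:step}. The \emph{walk from $x$} is the sequence $x_1=x$, $x_{i+1}=\Step(f,x_i)$, with fresh randomness in each call, continued until a call fails. It is a Markov chain with $x_1\succ x_2\succ\cdots$, so any $k$ of its indices form a $(12\dots k)$-pattern. Throughout this section, let
\[
\eta=\frac{\eps^2}{256k}.
\]

\begin{figure}[ht]
\begin{framed}
\noindent Subroutine $\Step(f,c)$.

\medskip
\noindent\textbf{Input:} Query access to $f$, and an index $c$ whose value has been queried.

\noindent\textbf{Output:} An index $z\prec c$, or $\fail$.
\begin{enumerate}
\item Draw a set $Q$ containing each index $z<c$ independently with probability $1/(c-z)$, and query $f$ on $Q$.
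\item Among the $z\in Q$ with $f(z)<f(c)$, return the one with the largest value (the leftmost, in a tie). If there is none, return $\fail$.
\end{enumerate}
\end{framed}
\vspace{-0.3cm}
\caption{One step of the walk.}\label{fig:step}
\end{figure}

\begin{theorem}\label{thm:walk}
If $f$ is $\eps$-far from $(12\dots k)$-free, then the walk from a uniformly random index visits at least $k$ indices with probability at least $(\eps/2)\,\eta^{k-1}$.
\end{theorem}

We prove this in Sections~\ref{sec:step} and~\ref{sec:main}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:cost}.

\subsection{Reaching a Given Index: The \texttt{Step} Subroutine}\label{sec:step}

\begin{lemma}\label{lem:hit}
If $y\prec x$, then the walk from $x$ visits $y$ with probability at least $1/d(x,y)$.
\end{lemma}

\begin{proof}
We generate the walk in a single downward sweep. Give each index $z$ an independent uniform number $u_z\in[0,1]$. Place a token at $x$, and examine the indices with values below $f(x)$ in decreasing order of value. If the token is at $c$ when $z$ is examined, move it to $z$ exactly when
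\[
z<c\quad\text{and}\quad u_z\le\frac1{c-z}.
\]
When the token arrives at an index $c$, the indices still to be examined are precisely those with values below $f(c)$, and their numbers $u_z$ have not been looked at. The token next moves to the highest of them that passes the test, if there is one. Hence its path is distributed as the walk from $x$.

The indices examined before $y$ form the set $W=\{z: f(y)<f(z)<f(x)\}$. Let $B=\{b\in W: b<y\}$. Consider a \emph{restricted} sweep that examines only $W\setminus B$. It leaves the token at some $c^*$ with $y<c^*\le x$, determined by the numbers $u_z$ with $z\in W\setminus B$. Condition on these numbers, put $m=c^*-y$, and let $E$ be the event that
\[
u_y\le\frac1m\qquad\text{and}\qquad u_b>\frac1{c^*-b}\quad\text{for all }b\in B.
\]

If $E$ holds, then the true sweep agrees with the restricted one until $y$ is examined. Indeed, as long as they agree, the token is at some $c\ge c^*$, so any $b\in B$ being examined has $u_b>1/(c-b)$ and is passed over. The token is therefore at $c^*$ when $y$ is examined, and it moves to $y$.

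The numbers $c^*-b$, for $b\in B$, are distinct integers greater than $m$. So the conditional probability of $E$ is
\[
\frac1m\prod_{b\in B}\left(1-\frac1{c^*-b}\right)
\ \ge\ \frac1m\prod_{i=1}^{|B|}\frac{m+i-1}{m+i}
\ =\ \frac1{m+|B|}
\ \ge\ \frac1{d(x,y)},
\]
where the last step uses $m\le x-y$ and $|B|\le|W|<f(x)-f(y)$.
\end{proof}

\subsection{The Main Argument}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Let $p_j(x)$ be the probability that the walk from $x$ visits at least $j$ indices, counting $x$; thus $p_1(x)=1$. The \emph{level} of $x$ is the largest $j\in[k]$ with $p_j(x)\ge\eta^{j-1}$. Let $L_j$ be the set of indices of level $j$. It is enough to show that $|L_k|\ge\eps n/2$.

\begin{claim}\label{clm:level}
For every $j<k$ we have $w(L_j)\le2\eta|L_j|$.
\end{claim}

\begin{proof}
Fix $x\in L_j$, and let $q$ be the probability that the walk from $x$ visits another index of $L_j$. From the first such index $y$ it continues as a fresh walk, and $p_j(y)\ge\eta^{j-1}$. Hence $p_{j+1}(x)\ge q\,\eta^{j-1}$. But $p_{j+1}(x)<\eta^j$ by the definition of the level, so $q<\eta$.

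This holds for every starting point in $L_j$. By the Markov property, the walk from $x$ therefore visits at least $i$ further indices of $L_j$ with probability at most $\eta^i$, and the expected number of such indices is at most $\sum_{i\ge1}\eta^i\le2\eta$. By Lemma~\ref{lem:hit}, the same expectation is at least $\sum_{y\in L_j,\,y\prec x}1/d(x,y)$. Summing over $x\in L_j$ proves the claim.
\end{proof}

Apply Lemma~\ref{lem:antichain} with $\delta=\eps/(16k)$ to each of $L_1,\dots,L_{k-1}$. By Claim~\ref{clm:level}, we obtain antichains $A_j\subseteq L_j$ with
\[
|L_j\setminus A_j|\le4\delta n+\frac{4\eta}{\delta}|L_j|=\frac{\eps n}{4k}+\frac\eps4|L_j|.
\]
A chain meets each antichain at most once, so $A=A_1\cup\dots\cup A_{k-1}$ contains no $k$-chain. Now~\eqref{eq:far} gives
\[
\eps n\le n-|A|=|L_k|+\sum_{j<k}|L_j\setminus A_j|\le|L_k|+\frac{\eps n}2,
\]
and so $|L_k|\ge\eps n/2$.
\end{proof}

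\subsection{Query Complexity and Running Time}\label{sec:cost}

The set $Q$ can be generated without scanning the array. The method is the classical description of record times (see R\'enyi~\cite{R62}), and we include the short verification.

\begin{lemma}\label{lem:cost}
A call to $\Step$ makes at most $1+\ln n$ queries in expectation. It can be implemented in constant time per query, plus constant overhead.
\end{lemma}

\begin{proof}
The expected size of $Q$ is $\sum_{i=1}^{c-1}1/i\le1+\ln n$. For $0\le a<z<c$, conditioned on $Q\cap\{1,\dots,a\}$, the probability that $z$ is the first element of $Q$ after $a$ is
\[
\frac1{c-z}\prod_{v=a+1}^{z-1}\frac{c-v-1}{c-v}=\frac1{c-a-1}.
\]
So we may list $Q$ by starting from $a=0$ and repeatedly replacing $a$ by a uniform element of $\{a+1,\dots,c-1\}$, until $a=c-1$. We query each element as it is listed, and keep the best one so far.
\end{proof}

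The full algorithm, shown in Figure~\ref{fig:find}, repeats the walk under a query budget.

\begin{figure}[ht]
\begin{framed}
\noindent Algorithm $\FindChain_k(f,\eps)$.

\medskip
\noindent\textbf{Input:} Query access to $f\colon[n]\to\R$, and $\eps\in(0,1)$. Let $t=\lceil6/(\eps\eta^{k-1})\rceil$.

\noindent\textbf{Output:} A $(12\dots k)$-pattern of $f$, or $\fail$.
\begin{enumerate}
\item Repeat $t$ times: query a uniformly random $x_1\in[n]$, and run the walk from $x_1$ for at most $k-1$ steps. If no step fails, output $(x_k,\dots,x_1)$ and halt.
\item Output $\fail$ if no repetition succeeds, or as soon as the total number of queries would exceed $20tk(1+\ln n)$.
\end{enumerate}
\end{framed}
\vspace{-0.3cm}
\caption{The algorithm of Theorem~\ref{thm:main}.}\label{fig:find}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First ignore the budget. By Theorem~\ref{thm:walk}, all $t$ repetitions fail with probability at most $\exp(-t\eps\eta^{k-1}/2)\le e^{-3}<1/20$. By Lemma~\ref{lem:cost}, the expected number of queries is at most $tk(1+\ln n)$, so by Markov's inequality the budget is exceeded with probability at most $1/20$. Hence $\FindChain_k$ outputs a $(12\dots k)$-pattern with probability at least $9/10$.

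By the budget and Lemma~\ref{lem:cost}, every run uses $O(tk\log n)$ queries and time. Substituting the values of $t$ and $\eta$ gives the stated bound.
\end{proof}

\end{document}
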